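\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of finite general representation type]{A short proof that the Kinser--Lara algebras have finite general representation type}
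\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser and Lara found a family of two-vertex algebras, most of them wild, that have finite general representation type. We reprove their theorem by linear algebra, using the LU factorization, a basis adapted to a single vector, and one explicit deformation. Together with an irreducibility theorem of Bobi\'nski, the method also covers the larger family that they proposed for further study.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
We work over an algebraically closed field $\kk$ of any characteristic; other fields are addressed in Remark \ref{rem:field}. Algebras and their representations are finite-dimensional.

One cannot hope to list all representations of a wild algebra. It may still be possible to list enough of them to fill a dense subset of every representation variety. Chindris, Kinser, and Weyman \cite{CKW15} discovered wild algebras for which finitely many representations in each dimension suffice. Kinser and Lara \cite{KL25} named the stronger property of \emph{finite general representation type}, which also asks that only finitely many indecomposables occur among these, over all dimensions together (Definition \ref{def:fgrt}). The purpose of this paper is to give a short proof of their main theorem.

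\subsection{Main result and related literature}

\begin{theorem}[Kinser--Lara]\label{thm:main}
For $m,n\geq 1$, let $\Lambda(m,n)$ be the algebra with the following presentation.
\begin{equation}\label{eq:algebra}
\vcenter{\hbox{
\begin{tikzpicture}[>=latex]
\node (1) at (0,0) {$1$};
\node (2) at (2,0) {$2$};
\path[->] (1) edge[loop left] node {$a$} (1)
          (2) edge[loop right] node {$b$} (2)
          (1) edge node[above] {$c$} (2);
\end{tikzpicture}}}
\qquad a^m=b^n=ca-bc=b^2c=0
\end{equation}
Then $\Lambda(m,n)$ has finite general representation type.
\end{theorem}

These algebras are wild, for instance, whenever $m,n\geq 5$ \cite{HM88}. The proof in \cite{KL25} stratifies each representation variety by the Jordan types of $a$ and $b$. It discards strata using the dominance order, a containment lemma adapted from \cite{Bob21}, and the geometric Krull--Schmidt theorem \cite{CBS02}. It then computes a staircase normal form on the remaining strata, and decomposes this form when a block size is repeated.

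We keep several ingredients of that proof: the translation into maps of $\kk[T]$-modules, duality, pivoting on the smallest Jordan blocks, and the idea of cancelling or merging two blocks of size one \cite[\S3.2, \S4.2]{KL25}. Row and column reduction with the Jordan types fixed was used earlier in \cite{CKW15}, and by Bobi\'nski \cite{Bob21} for the Birkhoff algebras, in which $m=n$ and the last relation of \eqref{eq:algebra} is absent.

The simplification comes from Lemma \ref{lem:vector}. When a single block of size one remains, we set it aside, diagonalize the rest, and regard the block as one vector in the result. This viewpoint is familiar from one-point extensions \cite{Rin84}. A vector needs at most one copy of each isomorphism type of summand, which gives dense orbits and finiteness at once. So the larger blocks never have to be deformed, and we need neither the geometric tools above nor the staircase form. Our proof of Theorem \ref{thm:main} uses no result from the papers cited.

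In \S\ref{sec:future}, which is not needed for Theorem \ref{thm:main}, we replace $b^2c$ by $b^qc$ for any $q$, as suggested in \cite[\S5]{KL25}. To our knowledge this extension is new.

\section{Background}

\subsection{Representation varieties}
Let $\Lambda$ be given by a quiver with relations. Its representations of dimension vector $\bd$, written as tuples of matrices, form an affine variety $\rep_\Lambda(\bd)$. Isomorphism classes are the orbits of the connected group $GL(\bd)$ of base changes. A statement holds for a \emph{general} point of a variety if it holds on a dense open subset.

\begin{definition}[\cite{KL25}]\label{def:fgrt}
The algebra $\Lambda$ has \emph{finite general representation type} if every irreducible component of every $\rep_\Lambda(\bd)$ contains a dense orbit, and only finitely many of these orbits, over all $\bd$, consist of indecomposable representations.
\end{definition}

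Let $\cF$ be a finite set of representations. An \emph{$\cF$-sum} is a representation isomorphic to a direct sum of members of $\cF$, with repetition allowed. An \emph{$\cF$-limit} is a representation lying in the closure of the set of $\cF$-sums in its representation variety. This depends only on the isomorphism class. By continuity:
\begin{enumerate}[(L1)]
\item if a morphism $V\to\rep_\Lambda(\bd)$ sends a general point to an $\cF$-limit, then it sends every point to an $\cF$-limit;
\item if $N\in\cF$ and $M$ is an $\cF$-limit, then $N\oplus M$ is an $\cF$-limit.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
If every representation of $\Lambda$ is an $\cF$-limit, then $\Lambda$ has finite general representation type.
\end{lemma}
\begin{proof}
The $\cF$-sums in $\rep_\Lambda(\bd)$ form finitely many orbits. Their closures are irreducible and cover $\rep_\Lambda(\bd)$, so each irreducible component is one of these closures. Orbits are open in their closures, so a component cannot have a second dense orbit. Thus any representation whose orbit is dense in a component is an $\cF$-sum. If it is indecomposable, it is isomorphic to a member of $\cF$.
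\end{proof}

\subsection{From representations to maps of $\kk[T]$-modules}
For $1\leq q\leq\min(m,n)$, define $\Lambda_q(m,n)$ by \eqref{eq:algebra} with $b^qc$ in place of $b^2c$. The first three relations force $b^{\min(m,n)}c=0$, so
\[
\Lambda(m,n)=\Lambda_q(m,n)\quad\text{for } q=\min(2,m,n).
\]
Letting $T$ act as $a$ and $b$, we write a representation of $\Lambda_q(m,n)$ as a triple $(X,Y,f)$. Here $X$ and $Y$ are $\kk[T]$-modules with $T^mX=0$ and $T^nY=0$, and $f$ lies in the vector space
\[
H(X,Y)=\{f\in\Hom_{\kk[T]}(X,Y)\mid T^qf=0\}.
\]
Both $X$ and $Y$ are direct sums of modules $J_p=\kk[T]/(T^p)$ with $p\geq1$, called \emph{blocks} of \emph{size} $p$. We also write $J_0=0$.

The \emph{dual} of $(X,Y,f)$ is the representation $(Y^*,X^*,f^*)$ of $\Lambda_q(n,m)$. On matrices, duality is transposition. It is therefore an isomorphism of representation varieties that respects isomorphism classes, direct sums, and block sizes.

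\section{Proof of the main theorem}

\subsection{Overview}
We verify the hypothesis of Lemma \ref{lem:criterion}. When $X\oplus Y$ has at most one block of size one, we show that a general $f$ decomposes into pieces from a finite list. We then remove further blocks of size one, two at a time.

\subsection{Normal forms}
Let $p\in\{0\}\cup\{q,\dotsc,m\}$ and $r\in\{0\}\cup\{q,\dotsc,n\}$, not both zero. The \emph{elementary} representation $E(p,r)$ is $(J_p,J_r,f)$, where $f$ is multiplication by $T^{r-q}$ if $p,r>0$, and $f=0$ otherwise.

\begin{lemma}\label{lem:LU}
Suppose that all blocks of $X$ and $Y$ have size at least $q$. For general $f\in H(X,Y)$, the representation $(X,Y,f)$ is a direct sum of elementary representations.
\end{lemma}
\begin{proof}
Let $x_1,x_2,\dotsc$ generate the blocks of $X$, of sizes $p_1\leq p_2\leq\cdots$, and let $y_1,y_2,\dotsc$ generate the blocks of $Y$, of sizes $r_1\leq r_2\leq\cdots$. Over $R=\kk[T]/(T^q)$, the module $X/T^qX$ is free on the $x_j$, and $\{y\in Y\mid T^qy=0\}$ is free on the $T^{r_i-q}y_i$. These bases identify $H(X,Y)$ with the space of all matrices over $R$ of the appropriate shape.

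Any invertible upper triangular matrix $U$ over $R$ is induced by an automorphism of $X$, and any invertible lower triangular matrix $L$ by an automorphism of $Y$. Indeed, lift the entries to $\kk[T]$ and take
\[
x_j\mapsto\sum_{i\leq j}U_{ij}\,x_i,
\qquad
y_j\mapsto\sum_{i\geq j}L_{ij}\,T^{r_i-r_j}y_i .
\]
These maps are well defined by our ordering of the blocks. They are invertible because they are triangular with units on the diagonal.

For general $f$, the leading principal minors have nonzero constant terms, so they are units of $R$. Gaussian elimination then needs no exchanges, and gives $f=L\Delta U$ with $L,U$ as above and $\Delta_{ij}=\delta_{ij}$. Hence $(X,Y,f)\cong(X,Y,\Delta)=\bigoplus_iE(p_i,r_i)$, where zeros are appended to the shorter list of sizes.
\end{proof}

Now take $q=2$, so that $m,n\geq2$. Let $S$ be a set of pairs $(p,r)$ as above, all with $r>0$. Define $N_S$ by starting from $\bigoplus_{(p,r)\in S}E(p,r)$ and adding to the source one block $J_1$, whose generator is sent to $(T^{r-1})_{(p,r)\in S}$. For example, if $S=\{(p,r),(p',r')\}$ with $p,p'>0$, then $N_S$ is
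\[
\begin{pmatrix}T^{r-2}&0&T^{r-1}\\0&T^{r'-2}&T^{r'-1}\end{pmatrix}
\colon J_p\oplus J_{p'}\oplus J_1\longrightarrow J_r\oplus J_{r'}.
\]
No pair is repeated in $S$, so there are only finitely many $N_S$.

\begin{lemma}\label{lem:vector}
Let $q=2$ and $X=X'\oplus J_1$, where $X'$ and $Y$ have no blocks of size one. For general $f\in H(X,Y)$, the representation $(X,Y,f)$ is a direct sum of one $N_S$ and elementary representations.
\end{lemma}
\begin{proof}
Let $x$ generate $J_1$. The map $f$ consists of its restriction $g\in H(X',Y)$ and the vector $f(x)\in Y$, which is killed by $T$. Since $g$ is general, Lemma \ref{lem:LU} gives
\[
(X',Y,g)\cong\bigoplus_{(p,r)}E(p,r)\otimes_\kk V_{p,r}
\]
for some vector spaces $V_{p,r}$. As $Tf(x)=0$, we can write
\[
f(x)=\sum_{(p,r)\in S}T^{r-1}\otimes v_{p,r},\qquad 0\neq v_{p,r}\in V_{p,r},
\]
for a set $S$ of pairs with $r>0$. Choose a basis of each $V_{p,r}$, containing $v_{p,r}$ when $(p,r)\in S$. The summands $E(p,r)\otimes v_{p,r}$, together with $x$, form a copy of $N_S$. Each remaining basis vector gives an elementary direct summand.
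\end{proof}

\subsection{Removing blocks of size one}
Let $\cF$ consist of $(J_1,J_1,\id)$, the representations $E(p,r)$ and $N_S$ of $\Lambda_2(m,n)$, and the duals of the corresponding representations of $\Lambda_2(n,m)$. This set is finite. Duality exchanges it with the set $\cF$ for $\Lambda_2(n,m)$, and so preserves $\cF$-limits.

\begin{proposition}\label{prop:limit}
For all $m,n\geq2$, every representation $(X,Y,f)$ of $\Lambda_2(m,n)$ is an $\cF$-limit.
\end{proposition}
\begin{proof}
We induct on the number $\nu$ of blocks of size one in $X\oplus Y$.

Suppose first that $X$ has such a block $\kk x$, and that also $Y=Y'\oplus J_1$. Let $\pi\colon Y\to J_1$ be the projection. By (L1) we may take $f$ general, so that $\pi f(x)\neq0$. Then
\[
X=\kk x\oplus\ker(\pi f),\qquad Y=\kk f(x)\oplus Y'
\]
are decompositions of $\kk[T]$-modules respected by $f$. Thus $(J_1,J_1,\id)$ splits off, and its complement has $\nu-2$ blocks of size one. Induction and (L2) finish this case.

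Otherwise we may assume, by duality, that $Y$ has no block of size one. If $\nu\leq1$, apply Lemma \ref{lem:LU} or Lemma \ref{lem:vector}, followed by (L1).

If $\nu\geq2$, write $X=X'\oplus\kk x\oplus\kk x'$ with $Tx=Tx'=0$. Since $Y$ has no block of size one, each of its elements killed by $T$ lies in $TY$. So $f(x')=Tz$ for some $z\in Y$, and $T^2z=0$. For $t\in\kk$, define $X_t$ and $f_t$ by leaving $T$ and $f$ unchanged on $X'\oplus\kk x'$ and setting
\[
Tx=tx',\qquad f_t(x)=f(x)+tz.
\]
Then $Tf_t(x)=tf(x')=f_t(Tx)$ and $T^2f_t(x)=0$. Also $T^mX_t=0$, because $m\geq2$. So $(X_t,Y,f_t)$ is a line of representations, equal to $(X,Y,f)$ at $t=0$. For $t\neq0$ we have $X_t\cong X'\oplus J_2$, so $(X_t,Y,f_t)$ is an $\cF$-limit by induction. By (L1), the same holds at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m,n\geq2$, combine Proposition \ref{prop:limit} with Lemma \ref{lem:criterion}. Otherwise $q=1$, and Lemma \ref{lem:LU} applies to all $X$ and $Y$. By (L1), the set of elementary representations then satisfies the hypothesis of Lemma \ref{lem:criterion}.
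\end{proof}

\begin{remark}\label{rem:field}
The members of $\cF$ are given by matrices of zeros and ones. So the theorem holds over any field $\kk$, with components and density understood over $\overline{\kk}$. Each dense orbit contains an $\cF$-sum defined over $\kk$. By the Noether--Deuring theorem (representations isomorphic over $\overline{\kk}$ are isomorphic over $\kk$), it contains no other isomorphism class of representations over $\kk$.
\end{remark}

\begin{remark}
Kinser and Lara also give a list of $O(mn)$ candidates for the general indecomposables. Our $\cF$ is larger, but it is easily cut down to that order. Suppose that $N_S$ is indecomposable and that its orbit is dense in a component, hence open. In comparisons, read $p=0$ as $p=\infty$.

If distinct pairs in $S$ had $p\geq p'$ and $r\leq r'$, then $T^{r'-r}\colon J_r\to J_{r'}$ would extend to a homomorphism $\theta\colon E(p,r)\to E(p',r')$. Applying $\id-\theta$ would clear the $(p',r')$ coordinate of $(T^{r-1})_{(p,r)\in S}$ and split off $E(p',r')$. So the pairs in $S$ increase strictly in both entries, and $S$ is determined by $X$ and $Y$.

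If $x,x'$ generated two blocks of $X$ of sizes $p,p'$ with $3\leq p'\leq p<m$, we could keep $f$ and redefine $T(T^{p-1}x)=t\,T^{p'-1}x'$, because $f(T^{p'-1}x')=0$. This would raise the rank of $T^p$ for all $t\neq0$, contradicting openness. So $X$ has at most one block of size outside $\{1,2,m\}$, and dually $Y$ has at most one of size outside $\{1,2,n\}$. This leaves $O(mn)$ sets $S$.
\end{remark}

\section{Higher exponents and future directions}\label{sec:future}
For arbitrary $q$, call a block \emph{short} if its size is less than $q$. To remove short blocks, we replace the line in Proposition \ref{prop:limit} by the following theorem of Bobi\'nski \cite[Thm.~1.1]{Bob21}: \emph{for all $q\geq1$ and $e_1,e_2\geq0$, the variety $\cB_q(e_1,e_2)$ of matrix triples $(A,B,C)$, of sizes $e_1\times e_1$, $e_2\times e_2$, $e_2\times e_1$, with $A^q=0$, $B^q=0$, and $CA=BC$, is irreducible.}

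\begin{theorem}\label{thm:allq}
For all $1\leq q\leq\min(m,n)$, the algebra $\Lambda_q(m,n)$ has finite general representation type.
\end{theorem}
\begin{proof}
Write a representation $M=(X,Y,f)$ as
\[
f=\begin{pmatrix}g&u\\w&h\end{pmatrix}\colon X'\oplus X''\longrightarrow Y'\oplus Y'',
\]
where $X''$ and $Y''$ collect the short blocks. Let $\cF$ consist of the elementary representations, the representations satisfying the following conditions, and the duals of the corresponding representations of $\Lambda_q(n,m)$:
\begin{itemize}
\item $h$ is the natural surjection $J_i\to J_j$ for some $0\leq j\leq i<q$, and $w=0$;
\item $(X',Y',g)$ is a direct sum of distinct elementary representations;
\item each coordinate of $u(1)$ is zero or a power of $T$.
\end{itemize}
This set is finite, so by Lemma \ref{lem:criterion} it suffices to show that $M$ is an $\cF$-limit.

Suppose first that $X''=J_i$ and $Y''=J_j$, where by duality $0\leq j\leq i<q$. By (L1) we may assume that $h$ is surjective, and after an automorphism of $J_j$ that it is the natural surjection. The map $w$ factors through the free $\kk[T]/(T^q)$-module $X'/T^qX'$, so $w=h\varphi$ for some $\varphi\colon X'\to J_i$. A column operation therefore makes $w=0$. Now vary $g$ alone. By (L1) and Lemma \ref{lem:LU}, we may assume that $(X',Y',g)$ is a direct sum of powers $E(p,r)^e$ of distinct elementary representations. The group $GL_e(\kk[[T]])$ acts on $E(p,r)^e$ by automorphisms, and moves any element of $J_r^e$ to one of the form $(T^k,0,\dotsc,0)$ with $0\leq k\leq r$. Doing this to each component of $u(1)$ exhibits an $\cF$-sum.

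For arbitrary $M$, regard $(X'',Y'',h)$ as a point of $\cB=\cB_q(\dim X'',\dim Y'')$. Let this point vary over all $(A,B,C)\in\cB$, keeping $X'$, $Y'$, and $g$ fixed. Carry $w$ along by keeping its values on generators $x_s$ of the blocks of $X'$, so that $T^kx_s\mapsto B^kw(x_s)$. This is well defined because $B^q=0$ and $X'$ has no short blocks. Carry $u$ along by applying the same rule to $u^*$. We obtain a morphism from $\cB$ to the representation variety, whose image contains $M$.

An $e\times e$ matrix $A$ with $A^q=0$ has at most one short block if and only if $\rank A^{q-1}\geq\lfloor e/q\rfloor$ and $\dim\ker A\leq\lfloor e/q\rfloor+1$. So the points of $\cB$ at which $A$ and $B$ each have at most one short block form an open set. It is nonempty (take $C=0$), hence dense by Bobi\'nski's theorem. These points map to $\cF$-limits by the first case, and (L1) shows that $M$ is an $\cF$-limit.
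\end{proof}

The proof does not decide which members of $\cF$ are needed. For $q=2$, the following is essentially a question from \cite[\S4.4]{KL25}.

\begin{problem}
Determine exactly which indecomposable representations of $\Lambda_q(m,n)$ have open orbits.
\end{problem}

\end{document}
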